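\documentclass[notitlepage]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{pro}{Proposition}[section]
\newtheorem{teo}[pro]{Theorem}
\newtheorem{lem}[pro]{Lemma}
\newtheorem{cor}[pro]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[pro]{Definition}
\newtheorem{remark}[pro]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\modu}{mod}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Coker}{Coker}
\newcommand{\findim}{\mathrm{fin.dim}\,}
\newcommand{\gldim}{\mathrm{gl.dim}\,}
\newcommand{\Fidim}{\phi\,\mathrm{dim}\,}
\newcommand{\D}{\mathrm{D}^b}
\newcommand{\K}{\mathrm{K}}

\begin{document}
\title{The $\phi$-dimension under derived equivalences: A short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
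\thanks{{\it 2020 Mathematics Subject Classification.} Primary 16E10.
Secondary 16E35.\\
{\it Key words:} Igusa-Todorov functions, syzygies, tilting complexes}

\begin{abstract}
In \cite{FLM}, S. Fernandes, M. Lanzilotta and O. Mendoza showed that the
$\phi$-dimensions of two derived equivalent artin algebras differ by at most
the length of a tilting complex. Their argument goes through a description of
the Igusa-Todorov function $\phi$ by $\Ext$ functors.

We prove this theorem, with the same bound, directly from the definition of
$\phi$. The proof consists of one mapping cone computation, applied first to
the equivalence and then to its quasi-inverse.
\end{abstract}

\maketitle

\section{Introduction}

All algebras in this note are non-zero artin algebras, and all modules are
finitely generated left modules. Given an algebra $A$, we write $\modu(A)$ for
its module category, $\proj(A)$ for the subcategory of projective modules and
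$\D(A)$ for the bounded derived category of $\modu(A)$. The symbols $\pd$,
$\findim$ and $\gldim$ stand for the projective, finitistic and global
dimensions.

In \cite{IT}, K. Igusa and G. Todorov attached to every module $M$ a
non-negative integer $\phi(M)$, which equals $\pd M$ whenever the latter is
finite. The $\phi$-dimension
$$\Fidim(A):=\sup\{\phi(M)\;:\;M\in\modu(A)\}$$
therefore lies between $\findim(A)$ and $\gldim(A)$. It can be infinite, as
E. Hanson and K. Igusa showed in \cite{HI}.

In \cite{PX}, S. Pan and C. Xi bounded the change of the finitistic dimension
under a derived equivalence. S. Fernandes, M. Lanzilotta and O. Mendoza
obtained the corresponding result for the $\phi$-dimension
\cite[Theorem 4.10]{FLM}: if $T$ is a tilting complex of length $n$ over $A$
and $B\simeq\End(T)^{op}$, then
$$\Fidim(A)-n\leq\Fidim(B)\leq\Fidim(A)+n.$$
They first describe $\phi$ in terms of isomorphisms between $\Ext$ functors,
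and then carry these isomorphisms across the equivalence by means of nine
auxiliary results. Y. Qin \cite{Q} extended this method to recollements, and
P. Guo and S. Pan \cite{GP} treated relative derived equivalences.

The work closest to our argument concerns syzygies. W. Hu and C. Xi \cite{HX}
associated with a derived equivalence $F$ a functor $\overline{F}$ between
stable module categories, and W. Hu and S. Pan \cite{HP} used it to shorten the
proof in \cite{PX}. J. Wei \cite{W} studied syzygies of complexes, and this
approach was recently continued by J. Wei, K. Wu and W. Cao
\cite[Section 4]{WWC}. The inequalities above can also be deduced from either
theory. One constructs operations $\overline{F}$ and $\overline{G}$ on modules
from $F$ and its suitably shifted quasi-inverse, proves that they commute with
the syzygy $\Omega$, and proves that their composite is $\Omega^n$.

Our proof does without these three steps. We compare the syzygies of two
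complexes in a single degree, and we apply the quasi-inverse $G$ to the complex
$FM$ itself, not to a module extracted from it. The formula for the composite
is then replaced by the isomorphism $GFM\simeq M$, and the rest by
Proposition \ref{transfer}. The idea of reading off a syzygy from a mapping
cone is not new; see \cite[Lemma 3.6]{W}. Apart from Rickard's theorem and
standard facts on complexes of projectives, everything we use is proved below.

Section 2 fixes the notation. In Section 3, we restate the condition
$\Fidim(A)\leq r$ in terms of pairs of modules and prove
Proposition \ref{transfer}. In Section 4, we deduce the theorem
(Theorem \ref{main}) and its consequence for tilting modules
(Corollary \ref{tilt}).

\section{Preliminaries}

Let $\Lambda$ be an algebra. The abelian group $\K(\Lambda)$ has one generator
$[M]$ for each isomorphism class of modules, subject to
$[M\oplus N]=[M]+[N]$ and to $[P]=0$ for $P$ projective. By the Krull-Schmidt
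theorem, $[M]=[N]$ if and only if $M\oplus P\simeq N\oplus P'$ for some
projectives $P$ and $P'$. Taking syzygies defines an endomorphism $\Omega$ of
$\K(\Lambda)$. For a module $L$, let $\langle L\rangle$ be the subgroup
generated by the classes of the direct summands of $L$. Then $\phi(L)$ is the
least $r\geq0$ such that $\Omega$ is injective on $\Omega^j\langle L\rangle$
for every $j\geq r$.

We index complexes homologically, so that $d_i:X_i\to X_{i-1}$ and
$X[1]_i=X_{i-1}$. We identify $\D(\Lambda)$ with the homotopy category of
complexes over $\proj(\Lambda)$ that have bounded homology and satisfy $X_i=0$
for $i\ll0$. From now on, \emph{complex} means a complex of this kind, a module
is identified with its projective resolution, and $\Hom$ is taken in the
derived category. For a module $M$, the group $\Hom(X,M)$ is a subquotient of
$\Hom_\Lambda(X_0,M)$, and $\Hom(\Lambda[i],X)\simeq H_i(X)$. The terms of
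degree $<r$ form a subcomplex $X_{<r}$ of $X$, whose quotient we denote by
$X_{\geq r}$.

A complex is \emph{minimal} if its differentials take values in the radical.
Every complex is the direct sum of a minimal complex and a split exact one:
split off the summands $P\xrightarrow{1}P$, degree by degree. The minimal part
depends only on the isomorphism class in $\D(\Lambda)$, because a homotopy
equivalence between minimal complexes is invertible modulo the radical, and
hence invertible.

We write $\pd X\leq a$ if $X$ is isomorphic in $\D(\Lambda)$ to a complex that
vanishes in degrees $>a$. This condition is preserved by direct summands (take
minimal parts) and by extensions (take mapping cones).

\section{$\phi$-dimension and syzygies of complexes}

The first lemma is a known reformulation of the definition; compare
\cite[Section 2.1]{BM}.

\begin{lem}\label{pairs}
Let $r\geq0$. Then $\Fidim(\Lambda)\leq r$ if and only if, for all modules
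$M,N$ and all $t\geq0$,
$$\Omega^t[M]=\Omega^t[N]\quad\Longrightarrow\quad\Omega^r[M]=\Omega^r[N].$$
\end{lem}

\begin{proof}
The inequality $\phi(L)\leq r$ says that every power of $\Omega$ is injective
on $\Omega^r\langle L\rangle$. Equivalently, each element of $\langle L\rangle$
killed by some power of $\Omega$ is killed by $\Omega^r$. Now every element of
$\K(\Lambda)$ has the form $[M]-[N]$, and this element lies in
$\langle M\oplus N\rangle$.
\end{proof}

\begin{defi}
For a complex $X$ and an integer $r$, the \emph{$r$-th syzygy class} of $X$ is
$$s_r(X):=[\Coker(d_{r+1}:X_{r+1}\to X_r)]\in\K(\Lambda).$$
\end{defi}

A split exact summand contributes only a projective module to this cokernel, so
$s_r(X)$ depends only on the isomorphism class of $X$ in $\D(\Lambda)$. If $X$
has no homology in degrees $>r$, then $X_{\geq r}$ is a shifted projective
resolution of $\Coker d_{r+1}$. In that case
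\begin{equation}\label{tail}
X_{\geq r}\simeq(\Coker d_{r+1})[r]\quad\text{and}\quad
s_{r+j}(X)=\Omega^js_r(X)\quad\text{for all }j\geq0.
\end{equation}
In particular, $s_j(M)=\Omega^j[M]$ for a module $M$ and $j\geq0$.

\begin{pro}\label{transfer}
Let $\Lambda$ and $\Gamma$ be algebras, and let $F:\D(\Lambda)\to\D(\Gamma)$ be
a triangle functor with $\pd F\Lambda\leq a$. If $X,Y\in\D(\Lambda)$ have no
homology in degrees $>r$, then
$$s_r(X)=s_r(Y)\quad\Longrightarrow\quad s_{r+a}(FX)=s_{r+a}(FY).$$
\end{pro}

\begin{proof}
Adding a complex $P\xrightarrow{1}P$ in degrees $r$ and $r-1$ adds $P$ to
$\Coker d_{r+1}$. We may therefore assume that the cokernels for $X$ and $Y$
are isomorphic. By (\ref{tail}), $X_{\geq r}\simeq Y_{\geq r}$, and so it
suffices to prove that
$$s_{r+a}(FX)=s_{r+a}(F(X_{\geq r})),$$
since the same equality then holds for $Y$.

The complex $X_{<r}$ is a finite iterated extension of the objects $X_i[i]$
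with $i<r$, and $F(X_i[i])\in\add(F\Lambda[i])$. Hence $F(X_{<r})$ is
isomorphic to a complex $W$ that vanishes in degrees $\geq r+a$. Applying $F$
to the triangle $X_{\geq r}[-1]\to X_{<r}\to X\to X_{\geq r}$ shows that $FX$
is isomorphic to the cone of a chain map $F(X_{\geq r})[-1]\to W$. This cone
coincides with $F(X_{\geq r})$ in degrees $\geq r+a$, which gives the equality.
\end{proof}

\section{Invariance of the finiteness of the $\phi$-dimension}

A bounded complex $T$ over $\proj(A)$ is a \emph{tilting complex} if
$\Hom(T,T[i])=0$ for $i\neq0$ and $\add(T)$ generates the homotopy category of
bounded complexes over $\proj(A)$ as a triangulated category. We use the
following form of Rickard's theorem \cite[Theorem 6.4 and Section 8]{R}. Two
algebras $A$ and $B$ are derived equivalent, that is, $\D(A)\simeq\D(B)$ as
triangulated categories, if and only if $B\simeq\End(T)^{op}$ for some tilting
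complex $T$ over $A$. For any such $T$, there is a triangle equivalence
$F:\D(B)\to\D(A)$ with $FB\simeq T$.

Fix such $T$ and $F$. Let $G$ be a quasi-inverse of $F$, and let $Q$ be the
minimal part of $GA$. The next fact is well known \cite{HX,PX}; we include a
proof.

\begin{lem}\label{dual}
If $T$ is concentrated in degrees $0,\dots,n$, then $Q$ is concentrated in
degrees $-n,\dots,0$.
\end{lem}

\begin{proof}
Since $A$ lies in the triangulated subcategory generated by $\add(T)$, the
complex $Q$ lies in the one generated by $\add(B)$, and so it is bounded. Let
$u$ and $v$ be the lowest and the highest degree in which $Q$ is non-zero. By
minimality, neither the inclusion $Q_u[u]\to Q$ nor the projection
$Q\to Q_v[v]$ is null-homotopic. Therefore
$$\Hom(T[u],A)\simeq\Hom(B[u],Q)\neq0,\qquad
\Hom(A,T[v])\simeq\Hom(Q,B[v])\neq0.$$
This forces $T_{-u}\neq0$ and $T_{-v}\neq0$, whence $-n\leq u\leq v\leq0$.
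\end{proof}

In \cite{FLM}, the theorem is stated for a tilting complex with $n$ non-zero
terms, and proved for one concentrated in $n+1$ consecutive degrees. The
following statement covers both cases.

\begin{teo}\label{main}
Let $T$ be a tilting complex over an artin algebra $A$, with at most $n+1$
non-zero terms, and let $B\simeq\End(T)^{op}$. Then
$$\Fidim(A)-n\leq\Fidim(B)\leq\Fidim(A)+n.$$
In particular, if one of two derived equivalent artin algebras has finite
$\phi$-dimension, then so does the other.
\end{teo}

\begin{proof}
We may assume that $T$ is concentrated in degrees $0,\dots,n$. If its non-zero
terms are consecutive, a shift achieves this. Otherwise, the zero terms cut $T$
into direct summands that occupy disjoint intervals of degrees. Two different
summands $T'$ and $T''$ satisfy $\Hom(T',T''[i])=0$ for all $i$: for $i\neq0$
because $T$ is tilting, and for $i=0$ because they share no degree. Shifting
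each summand separately thus gives a tilting complex with the same endomorphism
algebra.

Take $F$, $G$ and $Q$ as above. By Lemma \ref{dual}, we have $\pd FB\leq n$ and
$\pd GA\leq0$. Moreover, for every $B$-module $M$,
\begin{equation}\label{homology}
H_i(FM)\simeq\Hom(A[i],FM)\simeq\Hom(Q[i],M)=0\quad\text{for }i>n,
\end{equation}
because $Q[i]$ then vanishes in degree $0$.

To prove the second inequality, we may suppose that $r:=\Fidim(A)$ is finite.
Let $M$ and $N$ be $B$-modules with $\Omega^t[M]=\Omega^t[N]$, that is,
$s_t(M)=s_t(N)$, for some $t\geq0$. Proposition \ref{transfer}, applied to $F$
with $a=n$, gives
$$s_{t+n}(FM)=s_{t+n}(FN).$$
By (\ref{tail}) and (\ref{homology}), this reads
$\Omega^ts_n(FM)=\Omega^ts_n(FN)$. Lemma \ref{pairs}, for the algebra $A$,
allows us to replace $t$ by $r$, and so
$$s_{r+n}(FM)=s_{r+n}(FN).$$
By (\ref{homology}), we can now apply Proposition \ref{transfer} to $G$, with
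$a=0$, and to the complexes $FM$ and $FN$. As $GFM\simeq M$ and $GFN\simeq N$,
we obtain
$$s_{r+n}(M)=s_{r+n}(N),$$
that is, $\Omega^{r+n}[M]=\Omega^{r+n}[N]$. Hence $\Fidim(B)\leq r+n$, by
Lemma \ref{pairs}.

Finally, the equivalence $G[n]$ sends $A$ to the tilting complex $Q[n]$, which
is concentrated in degrees $0,\dots,n$. Exchanging the roles of $A$ and $B$
gives $\Fidim(A)\leq\Fidim(B)+n$.
\end{proof}

As in \cite[Corollary 4.11]{FLM}, the theorem applies to tilting modules of
finite projective dimension, in the sense of Y. Miyashita \cite{M}.

\begin{cor}\label{tilt}
If $T$ is a tilting $A$-module and $B=\End_A(T)^{op}$, then
$$\Fidim(A)-\pd T\leq\Fidim(B)\leq\Fidim(A)+\pd T.$$
\end{cor}

\begin{proof}
Apply Theorem \ref{main} to the minimal projective resolution of $T$, which is
a tilting complex with $\pd T+1$ non-zero terms.
\end{proof}

\begin{remark}
We have $\Omega^t[M]=0$ exactly when $\pd M\leq t$. So Lemma \ref{pairs},
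restricted to $N=0$, characterises the condition $\findim(\Lambda)\leq r$.
Taking $N=0$ throughout the proof of Theorem \ref{main} therefore recovers, for
artin algebras, the bound of \cite{PX} on finitistic dimensions.
\end{remark}

\end{document}
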